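# A short proof that Witt groups of complex cellular varieties are KO-groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zibrowius proved that the Grothendieck–Witt and Witt groups of a smooth complex cellular variety, with any shift and twist, are its topological KO-groups. We give a short proof. When a closed cell is removed, the kernel and cokernel of restriction can be read off from the forgetful and hyperbolic maps, by the same rule in algebra as in topology. So the two localization sequences never have to be compared. The argument uses no motivic homotopy theory, no higher K-theory and no Tate cohomology.

## 1. Introduction

### The theorem

Varieties are separated and of finite type over $\mathbb C$. They need not be projective or connected. A smooth variety $X$ is *cellular* if it has a filtration by closed subvarieties $\emptyset=Z_0\subset\dots\subset Z_N=X$ in which each $Z_{k+1}-Z_k$ is an affine space.

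Fix a vector bundle $E$ of rank $m$ on $X$. The untwisted case is $E=0$. For $V\subset X$ open, the twisted KO-groups are those of the Thom space, in the analytic topology:
$$KO^n(V;E)=KO^{n+2m}(E|_V,\;E|_V-V).$$

We use parallel notation for the two theories, with $q\in\mathbb Z/4$.

| | Algebra | Topology (subscript $t$) |
|---|---|---|
| $K(V)$ | $K_0(V)$ | $K^0(V)$ |
| $G^q(V)$ | $GW^q(V;\det E)$ | $KO^{2q}(V;E)$ |
| $W^q(V)$ | $W^q(V;\det E)$ | $KO^{2q-1}(V;E)$ |
| $F\colon G^q\to K$ | forgetful map | complexification |
| $H\colon K\to G^q$ | hyperbolic map | realification |
| $\eta\colon G^q\to W^q$ | quotient map | product with the Hopf class |

The algebraic groups are those of Balmer and Walter. In topology, $F$ and $H$ include the periodicity and Thom isomorphisms of complex K-theory, both normalized by Koszul complexes. In either theory, we call a class *hyperbolic* if it lies in the image of $H$.

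Let $\kappa\colon K(V)\to K_t(V)$ send a vector bundle to its underlying topological bundle. A *comparison* is a family of homomorphisms
$$g\colon G^q(V)\to G^q_t(V)\qquad(V\subset X\text{ open},\ q\in\mathbb Z/4)$$
that commute with restriction and satisfy
$$Fg=\kappa F,\qquad gH=H\kappa. \tag{1}$$
It induces unique maps $w\colon W^q(V)\to W^q_t(V)$ with $w\eta=\eta g$.

**Theorem.** *Let $X$ be a smooth complex cellular variety, $E$ a vector bundle on $X$, and $g$ any comparison. Then the maps*
$$\kappa\colon K_0(X)\to K^0(X),$$
$$g\colon GW^q(X;\det E)\to KO^{2q}(X;E),$$
$$w\colon W^q(X;\det E)\to KO^{2q-1}(X;E)$$
*are isomorphisms for all $q$.*

Zibrowius's maps form a comparison (§4.1). So this contains his main theorem [Z11, Theorem 2.5], including all twists.

### Earlier proofs

I know of three earlier arguments, all due to Zibrowius.

1. The proof in [Z11] uses stable $\mathbb A^1$-homotopy theory to map the localization sequence of higher hermitian K-theory to that of KO-theory. It then runs an induction on cells in the four degrees $1,0,-1,-2$ at once, after checking each degree on a point. That paper calls compatibility with exact sequences "the main issue".

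2. The remark closing [Z11, §2] sketches a variant in degrees $0$ and $-1$. It still maps one localization sequence to the other, using comparison maps with supports as constructed in [Z09]. The boundary squares are checked by hand, and the induction is completed with the Karoubi and Bott sequences.

3. The most elementary argument goes through the Tate cohomology of the duality involution on $K_0(X)$. By [Z14, Theorem 2.3], found independently by Calmès and Fasel, the two Tate groups are $W^0\oplus W^2$ and $W^1\oplus W^3$. A lemma of Bousfield [Bou, Lemma 4.7] gives the analogous statement in topology. The two results are combined in [Z15, §1.2] to identify the Witt rings. To reach the full theorem this way, one still needs comparison maps and a further step from Witt groups to Grothendieck–Witt groups.

### What is new

The new contributions are the proof and the formulation for an arbitrary comparison. The proof rests on Lemma 2, which is proved once for both theories. It reduces the inductive step to the fact that two nested subgroups of index two are equal.

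- Unlike the first two arguments, we need no comparison map on groups with supports. No boundary map is computed or compared, and no higher K-group occurs.
- Unlike the third, we do not prove a structure theorem on each side. The involution, its Tate cohomology and Bousfield's lemma all disappear. We treat $GW^q$ directly, and the Witt groups follow by taking a cokernel.
- We do not need exactness of Karoubi's sequence $GW^{q-1}\to K_0\to GW^q$, only that the composite is zero.

Since so little is asked of $g$, it also has a short direct construction (§4.2), which does not need the standing assumptions of [Z11].

The induction on cells is taken from [Z11], and so is the idea of proving surjectivity first. The chase in Step 3 below is a single step of the method known as Karoubi induction.

## 2. Standard facts

We use four foundational facts. None of them relates algebra to topology.

For $Z\subset X$ closed, write $K_Z$, $G^q_Z$, $W^q_Z$ for the groups of $X$ with support in $Z$. In algebra they are defined by complexes that are exact off $Z$. In topology they are the groups of the pair $(E,E-Z)$, with the degree shift used above.

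**(A) Forgetful and hyperbolic maps.** In both theories, with or without supports, the composite $G^q\xrightarrow{F}K\xrightarrow{H}G^q$ is multiplication by $2$. In algebra this holds because $H(P)\cong(P,\varphi)\perp(P,-\varphi)$ and $-1$ is a square. Moreover,
$$G^{q-1}\xrightarrow{F}K\xrightarrow{H}G^q\xrightarrow{\eta}W^q$$
is a complex, and it is exact at $G^q$.

In algebra, $\eta$ is onto [Wa, §2], [Sch, §6]. In topology, the complex is part of Bott's long exact sequence [Bott]. So it is also exact at $K$, and $\eta$ is onto whenever the odd complex K-group vanishes.

**(B) Localization.** Put $U=X-Z$. In both theories there is an exact sequence
$$G^q_Z\to G^q(X)\to G^q(U)\to W^{q+1}_Z\to W^{q+1}(X).$$
The maps that forget supports commute with $F$, $H$ and $\eta$. For algebra see [Wa, Theorem 2.4] or [Sch, §§6, 9]. In topology this is the sequence of the triple $(E,E-Z,E-X)$.

We also use the classical exact sequence $K_0(Z)\to K_0(X)\to K_0(U)\to0$ for smooth $Z$.

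**(C) Dévissage.** Let $i\colon Z\to X$ be a closed embedding of smooth varieties, of codimension $d$ and with normal bundle $N$. Let $L$ be a line bundle on $X$. The functor $i_*$ preserves dualities, and so gives maps
$$GW^{q-d}(Z;\det N\otimes L|_Z)\to GW^q_Z(X;L)$$
that commute with $F$, $H$ and restriction to open subsets. The corresponding maps on $K_0$ and on Witt groups are isomorphisms [Gi]. See also [CH, §7.2].

**(D) Affine space and the point.** We have $K_0(\mathbb A^n)=\mathbb Z$ and $\operatorname{Pic}(\mathbb A^n)=0$. The groups $W^q(\mathbb A^n)$ and $KO^{2q-1}(\mathrm{pt})$ vanish for $q\neq0$ in $\mathbb Z/4$. For $q=0$, each has order two and is generated by $\eta(1)$ [Ba1], [Ba2], [Bott].

## 3. Proof of the theorem

We use induction on the number of cells, starting from the empty variety. Let $Z=Z_1\cong\mathbb A^n$ be the closed cell, and let $d$ be its codimension. Then $U=X-Z$ is smooth and cellular, with one cell fewer.

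The closed submanifold $Z$ is contractible, so its normal bundles in $X$ and in $E$ are topologically trivial. By excision, the topological groups with support in $Z$ are therefore those of a point, shifted in degree by $2d$.

The first lemma is well known.

**Lemma 1.** *We have $K^1(X)=0$, and $\kappa\colon K(X)\to K_t(X)$ is bijective. The kernel of $K(X)\to K(U)$ is infinite cyclic, generated by $e=[\mathcal O_Z]$.*

*Proof.* By induction, $K^1(U)=0$ and $\kappa$ is bijective on $U$. Since $K^0(X,U)=\mathbb Z$ and $K^1(X,U)=0$, we get $K^1(X)=0$ and an exact sequence
$$0\to K^0(X,U)\to K^0(X)\to K^0(U)\to0.$$

A finite locally free resolution of $\mathcal O_Z$ is exact on $U$, so it defines a lift of $\kappa(e)$ to $K^0(X,U)$. This lift is a generator. Indeed, on a small disc transverse to $Z$ the resolution is homotopy equivalent to the Koszul complex, which represents the Bott class [ABS].

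Thus $\kappa$ maps $\mathbb Ze$ isomorphically onto $K^0(X,U)$. By (B), $K(X)/\mathbb Ze=K(U)$, and the lemma follows. ∎

From now on we identify $K(X)$ with $K_t(X)$. On $X$, the equations (1) then read $Fg=F$ and $gH=H$.

**Lemma 2.** *In each of the two theories there is a class $\theta\in G^d(X)$ with $F\theta=e$ such that the restriction $\rho\colon G^q(X)\to G^q(U)$ has the following properties.*

*(a) Its kernel is generated by $\theta$ if $q\equiv d$, and by $He$ otherwise.*

*(b) Its image has index two if $q\equiv d-1$ and $\theta$ is hyperbolic. In all other cases $\rho$ is onto.*

*Proof.* There is a class $\tau\in G^d_Z$ such that
$$K_Z=\mathbb Z\cdot F\tau,\qquad W^d_Z=\mathbb Z/2\cdot\eta\tau,\qquad W^q_Z=0\quad(q\not\equiv d).$$
In algebra take $\tau=i_*\langle1\rangle$ and use (C) and (D). In topology take a generator of $G^d_Z=KO^0(\mathrm{pt})$ and use (D). Let $\theta$ be the image of $\tau$ in $G^d(X)$. By Lemma 1 we can choose the sign of $\tau$ so that $F\theta=e$.

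By (A), the sequence $K_Z\to G^q_Z\to W^q_Z$ is exact. So $G^q_Z$ is generated by $HF\tau$ when $q\not\equiv d$, and $G^d_Z$ is generated by $\tau$ and $HF\tau=2\tau$. With (B), this gives (a).

By (B), the cokernel of $\rho$ is isomorphic to the kernel of $W^{q+1}_Z\to W^{q+1}(X)$. This kernel has order two if $q+1\equiv d$ and $\eta\theta=0$, and is zero otherwise. By (A), $\eta\theta=0$ exactly when $\theta$ is hyperbolic. This gives (b). ∎

Write $\theta,\rho$ in algebra and $\theta_t,\rho_t$ in topology. By induction, $g$ is bijective on $U$ for all $q$.

**Step 1: $g$ maps $\ker\rho$ onto $\ker\rho_t$.**

The class $g\theta$ vanishes on $U$, because $\theta$ does. By (a), $g\theta=k\theta_t$ for some integer $k$. Applying $F$ gives $e=ke$, so $k=1$ and
$$g\theta=\theta_t.$$
Also $gHe=He$. So $g$ maps the generator in (a) to the corresponding topological generator.

**Step 2: $g$ maps $\operatorname{im}\rho$ onto $\operatorname{im}\rho_t$.**

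Identify $G^q(U)$ with $G^q_t(U)$ by $g$. Then $\operatorname{im}\rho\subseteq\operatorname{im}\rho_t$. If $\rho$ is onto, the two images are equal.

Otherwise, (b) shows that $q\equiv d-1$ and $\theta=Ha$ for some $a$. Then $\theta_t=gHa=Ha$ is hyperbolic too. By (b) both images have index two, so again they are equal.

Steps 1 and 2 show that $g\colon G^q(X)\to G^q_t(X)$ is onto for every $q$.

**Step 3: $g$ is injective.**

Let $x\in G^q(X)$ satisfy $gx=0$. Since $g$ is injective on $U$, we have $x\in\ker\rho$.

If $q\equiv d$, then $x=k\theta$ by (a). Now $ke=Fx=Fgx=0$, so $x=0$.

Otherwise (a) gives $x=Ha$ for some $a\in K(X)$, and $Ha=gx=0$ in topology. By Bott's sequence, $a=Fy$ for some $y\in G^{q-1}_t(X)$. By surjectivity, $y=gx'$ for some $x'\in G^{q-1}(X)$. Hence $a=Fx'$, and $x=HFx'=0$ by (A).

**Step 4: Witt groups.**

Since $K^1(X)=0$, fact (A) identifies $W^q(X)$ with $G^q(X)/H(K(X))$ in both theories. The isomorphism $g$ commutes with $H$, so the induced map $w$ is an isomorphism. This proves the theorem. ∎

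## 4. The comparison maps

### 4.1. The maps of Zibrowius

In [Z11] the maps $\mathrm{gw}^q$ and $\mathrm w^q$ are defined by complex realization of the motivic hermitian K-theory spectrum. The definition rests on Standing Assumptions 1.9 of that paper. These say that realization carries the spectra of algebraic and hermitian K-theory, and the exact triangle relating them, to their topological counterparts.

Realization is a functor, so the maps commute with restriction. The three maps of the triangle induce $F$, $H$ and $\eta$. Hence $\mathrm{gw}^q$ satisfies (1), and $\mathrm w^q\eta=\eta\,\mathrm{gw}^q$.

The twisted maps are the same maps evaluated on the Thom space of $E$. The algebraic groups of that space are identified with $K_0(V)$, $GW^q(V;\det E)$ and $W^q(V;\det E)$ by tensoring with the Koszul complex of $E$ [Ne], [PW, §5]. This functor preserves dualities, so it commutes with $F$, $H$ and $\eta$. The same complex defines our Thom isomorphism in topological K-theory, so the resulting map on K-groups is still $\kappa$.

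Thus the maps $\mathrm{gw}^q$ form a comparison, and the $\mathrm w^q$ are the induced maps. The conditions on a comparison involve one $q$ at a time, so any four consecutive integers may be used to represent $\mathbb Z/4$. This completes the proof of [Z11, Theorem 2.5].

### 4.2. A direct construction

This subsection is not needed for the theorem. It shows that motivic homotopy theory can also be removed from the definition of the maps. It extends to twisted groups the suggestion in [Z11, §1.3] to shift degrees by means of $\mathbb P^1$.

**Proposition.** *A comparison exists for every smooth variety $V$ and every line bundle $L$ on it.*

*Proof.* Start with $q=0$ and no twist. The inclusion $O(n)\subset O_n(\mathbb C)$ is a homotopy equivalence. So a symmetric bundle is topologically the complexification of a Euclidean real bundle, unique up to isomorphism. For a metabolic bundle with Lagrangian $M$, this is the real bundle underlying $M$. We obtain
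$$g^0\colon GW^0(V)\to KO^0(V),$$
which commutes with restriction and satisfies (1).

Suppose that untwisted maps $g^{q+1}$ with these properties have been defined for all smooth varieties. Let $\pi\colon P=\mathbb P(L\oplus\mathcal O)\to V$ be the projective completion of $L$. Let $i\colon V\to P$ be the zero section, whose normal bundle is $L$. Fact (C) and excision give maps
$$i_*\colon GW^q(V;L)\to GW^{q+1}(P),$$
$$j\colon KO^{2q}(V;L)=KO^{2q+2}(P,P-V)\to KO^{2q+2}(P).$$

The complement $P-V$ is a line bundle over $V$, so $\pi^*$ splits the restriction $KO^*(P)\to KO^*(P-V)$. Hence $j$ is injective, and its image consists of the classes that vanish on $P-V$. Every $g^{q+1}(i_*x)$ is such a class. So we may define $g^q$ by
$$j(g^qx)=g^{q+1}(i_*x).$$

Both $i_*$ and $j$ commute with restriction, $F$ and $H$. On K-groups both are given by $a\mapsto\pi^*a\cdot(1-[\mathcal O_P(-V)])$, so $\kappa i_*=j\kappa$. Since $j$ is also injective on K-groups, $g^q$ inherits the required properties from $g^{q+1}$.

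Taking $L$ trivial gives the untwisted $g^q$, so we can repeat the step. This defines $g^q$ for $q=-1,-2,-3,-4$ and every $L$. ∎
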